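# Non-attainment of the Hashin–Shtrikman shear bound by planar single-scale microstructures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hashin–Shtrikman bounds on the bulk modulus are attained by smooth periodic microstructures. We prove that, in the plane, the bounds on the shear modulus are not. In any periodic or stationary random composite that attains one of them, the set of points near which the inclusion phase does not reduce to a single connected piece has positive length. For suspensions of particles of comparable size, including rigid particles in a Stokes fluid, the distance to the bound is at least a fixed power of the volume fraction. We also show that a locally finite family of particles, each uniformly strained by a common non-hydrostatic eigenstress, consists of a single ellipse.

**MSC-class:** 74Q20, 76M50, 35R35, 35B27, 30E20.

**Contents.** 1. Introduction. 2. Main results. 3. Rigidity of uniform fields. 4. Effective moduli. 5. Uniform strain in several particles.

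## 1. Introduction

Consider a mixture of two isotropic elastic materials in given proportions. Its effective bulk and shear moduli obey the bounds of Hashin and Shtrikman [12, 13], and both bounds are optimal. The known optimal geometries are, however, of different kinds. The bulk bound is attained by the Vigdergauz structure, which has one smooth inclusion per period [11, 18, 30]. The classical constructions for the shear bound are limits in which several length scales become infinitely separated [9, 19, 22].

Can a single-scale geometry attain the shear bound? This question underlies the discussion on optimal metamaterials in [3, 20]. In topology optimization the answer is taken to be negative, see e.g. [29], but we know of no proof. The closest rigorous results that we know concern a different problem, the optimization of a porous material for one given shear load. They are due to Allaire and Aubry [2] in the periodic case and to Cherkaev, Grabovsky, Movchan and Serkov [5] for one cavity.

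We answer the question in the plane, for both the upper and the lower bound and at every volume fraction. No Lipschitz or polygonal microstructure is optimal, whatever its topology. Neither is a microstructure with infinitely many inclusions that touch or accumulate only on a closed set of zero length. For rigid particles of comparable size with volume fraction $\lambda$ in a Stokes fluid, we obtain
$$\bar\eta\ \ge\ \frac{1+\lambda}{1-\lambda}+\frac{\lambda^C}{C}$$
for the mean effective viscosity, where the first term is the Hashin–Shtrikman value. The method is two-dimensional, and we do not settle the question in three dimensions.

The proof has two ingredients.

- Equality in the bound forces the strain to be uniform in the inclusions. This is classical, and we record it with an explicit remainder.
- The two complex potentials generated by a uniformly strained inclusion are, up to polynomials, the Schwarz function of its boundary and the square of that function [6, 27]. This quadratic relation continues analytically through the matrix. Comparing the relations issued from two inclusions shows that they have the same Schwarz function, unless their boundaries are flat. We derive the relation from a weak identity that requires no boundary regularity.

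For the bulk modulus only the first potential matters, so no such obstruction arises.

We now recall the models. Identify $\mathbb R^2$ with $\mathbb C$. Let $\mathcal I\subset\mathbb C$ be the inclusion phase, with indicator $\chi$. The planar bulk and shear moduli $(\kappa,\mu)$ equal $(\kappa_1,\mu_1)$ in $\mathcal I$ and $(\kappa_0,\mu_0)$ outside. For a displacement $u=u_1+iu_2$ we have $\operatorname{Re}\partial u=\frac12\operatorname{div}u$, while $\bar\partial u$ represents the trace-free part of the strain. The effective energy of a shear $E\in\mathbb C$ and the mean shear modulus are
$$W(E):=\inf_u\mathbb E\big[\kappa(\operatorname{Re}\partial u)^2+\mu|E+\bar\partial u|^2\big],\qquad \bar\mu:=\tfrac12\big(W(1)+W(i)\big).\tag{1.1}$$
The infimum runs over fields whose gradient is stationary, square-integrable and centered [14]. For an isotropic composite, $\bar\mu$ is the effective shear modulus. The Hashin–Shtrikman value is
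$$\mu_{\rm HS}:=\mu_0+\lambda\Big(\frac1{\mu_1-\mu_0}+(1-\lambda)\frac{\kappa_0+2\mu_0}{2\mu_0(\kappa_0+\mu_0)}\Big)^{-1}.\tag{1.2}$$
It is a lower bound if $\mathcal I$ is the stiffer phase, and an upper bound if $\mathcal I$ is the softer phase.

For rigid particles in a Stokes fluid of unit viscosity, we use the variational definition of [7, 8]:
$$\bar\eta:=\tfrac12\sum_{E\in\{1,i\}}\inf\Big\{\mathbb E\big[|E+\bar\partial u|^2\big]:\ \operatorname{div}u=0,\ \chi\,(E+\bar\partial u)=0\Big\}\ \in[1,\infty].\tag{1.3}$$

### Notation

- We write $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$. *Affine* means of the form $\alpha z+\beta$, and *real-affine* means of the form $\alpha z+\alpha'\bar z+\beta$.
- $B_r(x)$ is the open disc of center $x$ and radius $r$, and $B_r:=B_r(0)$. Area is denoted by $|\cdot|$, length by $\mathcal H^1$, and the average of $h$ over $D$ by $(h)_D$.
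- $K$ is the support of $\chi$, that is, the set of points all of whose neighborhoods meet $\mathcal I$ in positive area.
- $C\ge1$ denotes a constant that may change from line to line. It depends only on the parameter $\delta$ below and on any subscripts.

## 2. Main results

### 2.1. Assumptions

**Assumption (G) — General conditions.**

- $\mathcal I$ is a stationary ergodic random measurable set, with volume fraction $\lambda:=\mathbb E[\chi]\in(0,1)$.
- The moduli satisfy $\kappa_0,\mu_0>0$, $\kappa_1,\mu_1\ge0$ and $(\kappa_1-\kappa_0)(\mu_1-\mu_0)>0$.

Periodic sets are included by means of a uniform random shift. Holes correspond to $\kappa_1=\mu_1=0$.

We call a point $x$ *regular* if there are an open disc $B\ni x$ and a connected open set $I$, possibly empty, such that
$$|I\setminus\mathcal I|=0,\qquad |(\mathcal I\cap B)\setminus I|=0.\tag{2.1}$$
The remaining points form a closed subset $\operatorname{Sing}(\mathcal I)$ of $K$. This notion involves no smoothness. The singular set is empty if $\mathcal I$ is open with locally Lipschitz boundary, and it is discrete for any design made of pixels.

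For suspensions we use the following conditions.

**Assumption (S) — Particles.** $\mathcal I=\bigcup_nI_n$ is a nonempty, locally finite union of disjoint, bounded, connected open sets. Either their closures are pairwise disjoint, or they are all strictly convex.

**Assumption (S$_\delta$) — Single scale.** Assumption (S) holds, and there are centers $x_n$ with $B_\delta(x_n)\subset I_n\subset B_1(x_n)$. Moreover, one of the following holds:

- each $I_n$ is star-shaped with respect to every point of $B_\delta(x_n)$, and distinct particles are at distance at least $\delta$;
- each $I_n$ is the interior of an intersection of closed discs of radius $1/\delta$.

In the second alternative, particles are allowed to touch.

### 2.2. Non-attainment

**Theorem 1** (Optimal microstructures are singular). *Let (G) hold. If $\bar\mu=\mu_{\rm HS}$, then $\mathcal H^1(\operatorname{Sing}(\mathcal I))>0$ almost surely.*

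In particular, no periodic Lipschitz or polygonal composite attains either shear bound.

### 2.3. Distance to the bound

**Theorem 2** (Gap for suspensions). *Let (G) hold.*

1. *If (S) holds almost surely, then $\bar\eta>\frac{1+\lambda}{1-\lambda}$.*
2. *If (S$_\delta$) holds almost surely, then*
$$\bar\eta\ \ge\ \frac{1+\lambda}{1-\lambda}+\frac{\lambda^C}{C},\qquad|\bar\mu-\mu_{\rm HS}|\ \ge\ c\,\frac{\lambda^C}{C},$$
*where $C$ depends only on $\delta$, and $c>0$ only on the four moduli.*

Thus no choice of shapes and positions within (S$_\delta$) reproduces the bound to all orders as $\lambda\downarrow0$. The constant $C$ comes from a compactness argument and is not explicit.

### 2.4. Eshelby's property for several particles

The last result is deterministic. In the homogeneous medium $(\kappa_0,\mu_0)$, let $\mathcal I$ carry a constant eigenstress, whose hydrostatic and trace-free parts are represented by $t\in\mathbb R$ and $E\in\mathbb C$. The equilibrium equation reads
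$$\bar\partial\big(\kappa_0\operatorname{Re}\partial u+t\chi\big)+\partial\big(\mu_0\bar\partial u+E\chi\big)=0\qquad\text{in }\mathbb C.\tag{2.2}$$

**Theorem 3** (Uniform strain forces one ellipse). *Let (S) hold, let $\kappa_0,\mu_0>0$, and let $E\ne0$. Let $u\in H^1_{\rm loc}(\mathbb C)$ solve (2.2) with $(|\nabla u|)_{B_R}=o(R)$ as $R\uparrow\infty$. Assume that the strain of $u$ is constant in each particle, with a value that may depend on the particle. Then there is only one particle, and its closure is a filled ellipse.*

For one particle this is the planar strong Eshelby conjecture, proved in [16, 17, 26]. The statement fails for $E=0$, by the examples with several components in [4, 15, 17]. A three-dimensional analogue of the question for several components is raised in [21, Remark 2.3].

## 3. Rigidity of uniform fields

This section is deterministic. We study solutions of
$$\bar\partial^2\Phi=1-\chi\qquad\text{in }\mathbb C,\tag{3.1}$$
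and we write $w:=\bar\partial\Phi$. By elliptic regularity, $\Phi\in W^{2,p}_{\rm loc}$ for all $p<\infty$, so $\Phi$ and $w$ are continuous. The key statement is the following.

**Proposition 3.1.** *Let $|\mathcal I|>0$, let $\Phi$ solve (3.1), and let $\Sigma\subset K$ be closed with $\mathcal H^1(\Sigma)=0$. Assume that every $x\in K\setminus\Sigma$ admits $B$ and $I$ as in (2.1) such that $\partial^2\Phi$ is constant in $I$. Then one of the following holds:*

- *(a) $w$ coincides on $K$ with one affine function;*
- *(b) $w$ is real-affine on some connected component of $\mathbb C\setminus K$.*

For particles it yields a Liouville theorem.

**Proposition 3.2.** *Let (S) hold, and let $\Phi$ solve (3.1) with $w(z)=O(|z|\log|z|)$ at infinity. If $\partial^2\Phi$ is constant in each particle, then there is only one particle and $K$ is a filled ellipse.*

We use two elementary facts. First, the complement of a closed set of zero length is connected. Second, if $G$ is a component of $\mathbb C\setminus K$, then $\partial G\subset K$ and
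$$\partial G\text{ has no isolated point.}\tag{3.2}$$
Indeed, a punctured disc around such a point would lie in $G$, so the point would not belong to $K$.

### 3.1. Potentials

We call a solution of (3.1) a *potential* if $(|\nabla^2\Phi|)_{B_R}=o(R)$ as $R\uparrow\infty$. Let $\mathcal P$ be the complex span of $1,z,\bar z,z^2,z\bar z$.

**Lemma 3.3.** *Every measurable set has a potential $\Phi$, which is unique modulo $\mathcal P$. Let $\Psi\in\Phi+\mathcal P$ be chosen so that $\Psi,\nabla\Psi,\partial^2\Psi,\partial\bar\partial\Psi$ have zero average on $B_\delta$. Then, for $R\ge2$,*
$$R^{-2}\sup_{B_R}|\Psi|+R^{-1}\sup_{B_R}|\nabla\Psi|+\big(|\nabla^2\Psi|^4\big)_{B_R}^{1/4}\ \le\ C\log R.\tag{3.3}$$

*Proof.* Let $T$ be the Beurling transform, with symbol $\bar\xi/\xi$. Both $T$ and $T^2$ are Calderón–Zygmund operators, so they map $L^\infty$ boundedly into BMO [28, Chapter IV]. The functions $f=T\chi$ and $g=T^2\chi$ satisfy $\bar\partial f=\partial\chi$ and $\bar\partial g=\partial f$. These are the compatibility conditions for the system
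$$\bar\partial^2\Phi=1-\chi,\qquad\partial\bar\partial\Phi=-f,\qquad\partial^2\Phi=-g,\tag{3.4}$$
which therefore defines a potential.

If $D$ is the difference of two potentials, then $\partial\bar\partial D$ is entire and sublinear, hence constant. The same argument then applies to $\partial^2D$, so $D\in\mathcal P$.

The bound on $\nabla^2\Psi$ follows from the John–Nirenberg inequality. The other two bounds follow from Morrey's inequality. ∎

### 3.2. Proof of Proposition 3.1

Assume that (b) fails. We prove (a) in three steps.

*Step 1. A quadratic identity.*

Let $x\in K\setminus\Sigma$, with $B$ and $I$ as in the statement. We may assume that $B\cap\Sigma=\varnothing$. In $I$, both $\bar\partial^2\Phi$ and $\partial^2\Phi$ are constant, so all third derivatives of $\Phi$ vanish. Hence
$$\Phi=\bar z\,\ell_x(z)+k_x(z)\qquad\text{in }I,$$
where $\ell_x$ is affine and $k_x$ is a polynomial in $z$ of degree at most two.

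Since $K\cap B\subset\overline I$, we have $w=\ell_x$ on $K\cap B$. As $K$ has positive area in every neighborhood of each of its points, this determines $\ell_x$, and $\ell_y=\ell_x$ for all $y\in K\cap B$.

Define on $\mathbb C$
$$F_x:=\Phi-\bar z\,\ell_x-k_x-\tfrac12(w-\ell_x)^2.$$
The chain rule and $\bar\partial w=1-\chi$ give
$$\bar\partial F_x=\chi\,(w-\ell_x).\tag{3.5}$$
Let $G$ be a component of $\mathbb C\setminus K$ with $x\in\partial G$. The right-hand side of (3.5) vanishes almost everywhere in the connected open set $B\cup G$, so $F_x$ is holomorphic there. It also vanishes in the nonempty open set $I\cap B$. Therefore $F_x=0$ in $G$.

In terms of $S:=\bar z-w$, which is holomorphic in $G$, this reads
$$\Phi-\tfrac12w^2=S\,\ell_x+\tfrac12\ell_x^2+k_x\qquad\text{in }G.\tag{3.6}$$

*Step 2. Proof that $\ell_x=\ell_y$ for all $x,y\in\partial G\setminus\Sigma$.*

Suppose that $\ell_x\ne\ell_y$. The left-hand side of (3.6) does not depend on $x$. By subtraction, $(\ell_x-\ell_y)S$ is a polynomial, so $S$ agrees in $G$ with a rational function. This function has no pole in $\overline G$, because $w$ is continuous.

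The rational function $S_x:=S+\ell_x$ satisfies $S_x(z)=\bar z$ on $\partial G\cap B$, which is an infinite set by (3.2). Set $S_x^*(z):=\overline{S_x(\bar z)}$. Then $S_x^*\circ S_x$ is the identity on an infinite set, hence everywhere, and $S_x$ has degree one. This is the classical argument for rational Schwarz functions [6]. It applies equally to $S_y:=S+\ell_y$.

If $S$ has a finite pole $z_0$, the same identities give $S_x(\infty)=S_y(\infty)=\bar z_0$. Then $\ell_x-\ell_y$ vanishes at infinity, contrary to our assumption. Thus $S$ has no finite pole and is affine. This means that $w$ is real-affine in $G$, which we have excluded.

*Step 3. Conclusion.*

The set $\mathbb C\setminus\Sigma$ is connected and meets $K$. Hence $\partial G\setminus\Sigma\ne\varnothing$ for every component $G$. For $z\in G$, let $\ell_z$ be the common value found in Step 2.

We claim that $z\mapsto\ell_z$ is locally constant on $\mathbb C\setminus\Sigma$. This is clear outside $K$. Let $x\in K\setminus\Sigma$, with disc $B$ as in Step 1, and let $z\in B\setminus K$. The segment $[z,x]$ meets the boundary of the component of $z$ at a point of $K\cap B$, so $\ell_z=\ell_x$. This proves the claim.

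By connectedness, $\ell_z$ is a fixed affine function $\ell$. Thus $w=\ell$ on $K\setminus\Sigma$. This set is dense in $K$ because $|\Sigma|=0$, and (a) follows. ∎

### 3.3. Proof of Proposition 3.2

We use Sakai's classification of null quadrature domains [25].

> Let $G\subsetneq\mathbb C$ be a domain such that $\int_Gh=0$ for every integrable holomorphic function $h$ on $G$. Then $\partial G$ is contained in a line, or $\mathbb C\setminus G$ is the closed convex region bounded by an ellipse or a parabola.

Let $\Sigma$ be the set of points that lie in the closures of two different particles. Under (S) it is locally finite, and Proposition 3.1 applies.

*Step 1. No component $G$ of $\mathbb C\setminus K$ is such that each set $\partial G\cap\overline{I_n}$ lies in a line.*

Suppose that $G$ is such a component. If the particles are strictly convex, each of these sets has at most two points. Then $\partial G$ is nonempty and locally finite, which contradicts (3.2).

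If the closures are disjoint, choose $n$ such that $\partial G\cap\overline{I_n}\ne\varnothing$, and let $x$ be an extreme point of this compact subset of a line. Let $B$ be a small disc centered at $x$ that meets the closure of no other particle. Then $\partial G\cap B$ lies in a radius of $B$. The rest of $B$ is connected, avoids $\partial G$ and meets $G$, so it lies in $G$. This contradicts $x\in K$.

*Step 2. Reduction to null quadrature domains.*

In case (b) of Proposition 3.1, $w$ agrees on $\overline G$ with a real-affine map $A$ satisfying $\bar\partial A=1$. On $\overline{I_n}$ it agrees with an affine map $\ell_n$. The zero set of $A-\ell_n$ lies in a line, so Step 1 excludes this case.

Hence there is an affine $\ell$ such that $v:=w-\ell$ vanishes on $K$. Since $\bar\partial v$ is bounded, $v$ is locally log-Lipschitz.

Let $G$ be a component of $\mathbb C\setminus K$, and let $h$ be holomorphic and integrable in $G$. We use Ahlfors's cut-off [1]. Choose a smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\varepsilon$ and large $R$, set
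$$\varphi:=\theta\Big(\frac{\log\operatorname{dist}(z,\partial G)}{\log\varepsilon}\Big)\,\theta\Big(\frac{\log|z|}{\log R}\Big).$$
From $\int_Gh\,\bar\partial(\varphi v)=0$ and $\bar\partial v=1$ in $G$, we obtain
$$\Big|\int_Gh\varphi\Big|\ \le\ C_{v,R}\int_{G\cap\{\operatorname{dist}(\cdot,\partial G)<\varepsilon\}}|h|+C_v\int_{G\setminus B_R}|h|.$$
Here the first term uses the log-Lipschitz bound and $v|_{\partial G}=0$, and the second uses the growth of $v$. Letting $\varepsilon\downarrow0$ and then $R\uparrow\infty$ gives $\int_Gh=0$.

*Step 3. Conclusion.*

By Sakai's theorem and Step 1, every component of $\mathbb C\setminus K$ is the exterior of an ellipse or of a parabola. Any two such sets intersect, so there is at most one component. Hence $K$ is a filled ellipse, a filled parabola, or the plane.

The set $\operatorname{int}(K)\setminus\Sigma$ is therefore connected. The sets $\overline{I_n}$ induce a locally finite partition of it into nonempty, relatively closed pieces. So there is only one particle. Since it is bounded, $K$ is a filled ellipse. ∎

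## 4. Effective moduli

### 4.1. The bound with a remainder

Let (G) hold. By the spectral theorem and ergodicity, the symbol $\bar\xi/\xi$ defines a unitary operator $T$ on the space $L^2_0$ of centered, square-integrable, stationary complex fields. It satisfies
$$\bar\partial Th=\partial h,\qquad\overline{Th}=T^{-1}\bar h.$$
The admissible gradients in (1.1) are the pairs $(\bar\partial u,\partial u)=(s,Ts)$ with $s\in L^2_0$. Set
$$f:=T(\chi-\lambda),\qquad g:=T^2(\chi-\lambda).$$
Almost surely, (3.4) then defines a function $\Phi$, which is a potential by the ergodic theorem.

We write $\kappa':=\kappa_1-\kappa_0$, $\mu':=\mu_1-\mu_0$, and
$$p:=\frac12\Big(\frac1{\mu_0}+\frac1{\kappa_0+\mu_0}\Big),\qquad q:=\frac12\Big(\frac1{\mu_0}-\frac1{\kappa_0+\mu_0}\Big),\qquad a:=\Big(\frac1{\mu'}+(1-\lambda)p\Big)^{-1}.$$
Then $0<q<p<1/\mu_0$, the number $a$ is finite and nonzero, and $\mu_{\rm HS}=\mu_0+\lambda a$. The next lemma is the variational argument of [13] with the remainder retained.

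**Lemma 4.1.** *We have*
$$\operatorname{sgn}(\mu')\,(\bar\mu-\mu_{\rm HS})\ \ge\ a^2\,\mathbb E\Big[\chi\Big(\frac{\kappa_0|\kappa'|(p-q)^2}{2\max(\kappa_0,\kappa_1)}|f|^2+\frac{\mu_0|\mu'|q^2}{\max(\mu_0,\mu_1)}|g|^2\Big)\Big],\tag{4.1}$$
*and*
$$\bar\eta\ \ge\ \frac{1+\lambda}{1-\lambda}+\frac{\mathbb E[\chi|g|^2]}{(1-\lambda)^2}.\tag{4.2}$$

*Proof.* Let $|E|=1$. Set $\tau:=aE(\chi-\lambda)$ and $Q(s):=\mathbb E[\kappa_0(\operatorname{Re}Ts)^2+\mu_0|s|^2]$.

Since $T$ is unitary, we can minimize $Q(s)+2\operatorname{Re}\mathbb E[\bar\tau s]$ separately in the real and imaginary parts of $Ts$. The minimizer $s_E$ satisfies $Ts_E=-pT\tau+q\overline{T\tau}$. Hence
$$s_E=-apE(\chi-\lambda)+aq\,\overline{Eg},\qquad\operatorname{Re}Ts_E=-a(p-q)\operatorname{Re}(Ef).$$
The minimum equals
$$\operatorname{Re}\mathbb E[\bar\tau s_E]=-a^2p\lambda(1-\lambda)+a^2q\operatorname{Re}\big(E^2\,\mathbb E[\chi g]\big).$$
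By the choice of $a$, we have $E+s_E-aE/\mu'=aq\overline{Eg}$ in $\mathcal I$.

The functional in (1.1) is
$$\mu_0+Q(s)+\mathbb E\big[\chi\big(\kappa'(\operatorname{Re}Ts)^2+\mu'|E+s|^2\big)\big].$$
We insert the identity
$$\mu'|E+s|^2=\mu'\Big|E+s-\frac{aE}{\mu'}\Big|^2+2a+2a\operatorname{Re}(\bar Es)-\frac{a^2}{\mu'}$$
and write $s=s_E+r$. This gives
$$W(E)=\mu_{\rm HS}+a^2q\operatorname{Re}\big(E^2\,\mathbb E[\chi g]\big)+\inf_{r\in L^2_0}\mathcal R_E(r),$$
where
$$\mathcal R_E(r):=Q(r)+\mathbb E\Big[\chi\Big(\kappa'\big(\operatorname{Re}Tr-a(p-q)\operatorname{Re}(Ef)\big)^2+\mu'\big|r+aq\overline{Eg}\big|^2\Big)\Big].$$
The middle term in $W(E)$ cancels when we average over $E\in\{1,i\}$.

If $\kappa',\mu'<0$, the choice $r=0$ gives (4.1). If $\kappa',\mu'>0$, we obtain (4.1) from the pointwise inequality
$$\mu_0|r|^2+\mu'|r+y|^2\ge\frac{\mu_0\mu'}{\mu_1}|y|^2$$
and its analogue for $\kappa$.

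Finally, $\bar\eta\ge\bar\mu$ whenever $\mu_0=1$, whatever the other moduli. Take $\kappa_1=2\kappa_0$ and let $\kappa_0,\mu_1\uparrow\infty$ in (4.1). Then $p,q\to\frac12$ and $a\to\frac2{1-\lambda}$, which yields (4.2). ∎

### 4.2. Proof of Theorem 1

Assume that $\bar\mu=\mu_{\rm HS}$. By Lemma 4.1, almost surely $f=g=0$ almost everywhere in $\mathcal I$. By the ergodic theorem, almost surely $\chi(R\,\cdot)\rightharpoonup\lambda$ and $f(R\,\cdot)\rightharpoonup0$ in $L^2_{\rm loc}$ as $R\uparrow\infty$.

Fix a realization with these properties. Since $\bar\partial w=1-\chi$ and $\partial w=-f$, we have for every $z_0\in\mathbb C$
$$w_R:=R^{-1}\big(w(z_0+R\,\cdot)-(w)_{B_R(z_0)}\big)\ \rightharpoonup\ (1-\lambda)\bar z\qquad\text{in }H^1(B_1).\tag{4.3}$$
Suppose that $\Sigma:=\operatorname{Sing}(\mathcal I)$ has zero length. Then Proposition 3.1 applies. Moreover, $\nabla w=0$ almost everywhere in $\mathcal I$, so $w$ is locally constant on $K\setminus\Sigma$. We exclude the two alternatives in turn.

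*Step 1. Alternative (a).*

Here $w$ is constant on $K$. Taking $z_0=0$, we find constants $b_R$ such that $\chi(R\,\cdot)(w_R-b_R)=0$ in $B_1$. They are bounded because $\lambda>0$, so they converge to some $b$ along a subsequence. By (4.3) and Rellich's theorem, $\lambda((1-\lambda)\bar z-b)=0$ in $B_1$. This is absurd.

*Step 2. Alternative (b).*

Here $w$ agrees on the closure of a component $G$ with a nonconstant real-affine map $A$. As $w$ takes only countably many values on $K\setminus\Sigma$, the boundary $\partial G$ is covered by $\Sigma$ and countably many level sets of $A$.

If $A$ is injective, then $\mathcal H^1(\partial G)=0$. So $\mathbb C\setminus\partial G$ is connected and equals $G$, which contradicts $|\mathcal I|>0$.

Otherwise, the level sets of $A$ are parallel lines. Almost every such line avoids $\Sigma$, and therefore almost every one avoids $\partial G$. Since $G$ is open, it contains one of these lines. Choose $z_0$ on this line. Then the trace of $w_R$ on a fixed diameter of $B_1$ is constant. This property passes to the weak limit in $H^1(B_1)$ and contradicts (4.3). ∎

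### 4.3. Proof of Theorem 2

We need a quantitative form of Proposition 3.2.

**Proposition 4.2.** *There is $N=N(\delta)$ with the following property. Let $\mathcal I$ satisfy (S$_\delta$), let $\Phi$ be any potential, and let $R\ge2$. If $B_R$ contains two centers, then*
$$\int_{\mathcal I\cap B_{NR^2}}|\partial^2\Phi|^2\ \ge\ R^{-N}.$$

*Proof.* Suppose that there is a counterexample $(\mathcal I,\Phi,R)$ for every integer $N$. We omit the index $N$, and we pass to subsequences freely as $N\uparrow\infty$. The proof has four steps.

*Step 1. Choice of a particle.*

Let $d_n\ge2\delta$ be the distance from $x_n$ to the nearest other center. We use a doubling argument as in [23]. Start from a center in $B_R$ with $d_n\le2R$. Whenever a center $x_m$ satisfies
$$|x_m-x_n|<Nd_n^2/12\qquad\text{and}\qquad d_m<d_n/2,$$
move to $x_m$. This process stops. The successive radii $Nd_n^2/12$, including the last one, add up to at most $\frac49NR^2$.

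Label the final particle $I_0$ and translate its center to the origin. Set $d:=d_0\le R^2$ and $L:=Nd^2/12$, so that $L\to\infty$. Then:

- the nearest other center is at distance $d$ from the origin;
- each center in $B_L$ is at distance at least $d/2$ from all other centers;
- the quantity $\varepsilon:=\|\partial^2\Phi\|_{L^2(\mathcal I\cap B_L)}$ is at most $R^{-N/2}$.

In particular,
$$\varepsilon\,d^{\,j}\to0\qquad\text{for every }j\ge0.\tag{4.4}$$

Let $\Psi$ be normalized as in Lemma 3.3, and set $v:=\bar\partial\Psi$. Since $B_\delta\subset I_0$, the functions $\partial^2\Psi$ and $\partial^2\Phi$ differ by a constant of size $O(\varepsilon)$.

In $I_0$, the function $h:=\partial\bar\partial\Psi$ satisfies $\bar\partial h=0$ and $\partial h=\bar\partial(\partial^2\Psi)$. Thus $\|\nabla h\|_{H^{-1}(I_0)}\le C\varepsilon$. In both alternatives of (S$_\delta$), the set $I_0\subset B_1$ is star-shaped with respect to $B_\delta$. Bogovskii's estimate [10, Lemma III.3.1] therefore gives, by duality,
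$$\|h-(h)_{I_0}\|_{L^2(I_0)}\le C\|\nabla h\|_{H^{-1}(I_0)}.$$
Together with the normalization and Poincaré's inequality, this yields
$$\|\Psi\|_{H^2(I_0)}\le C\varepsilon.\tag{4.5}$$

*Step 2. Proof that $d\to\infty$.*

The centers are $2\delta$-separated, and the particles are described in polar coordinates by uniformly Lipschitz radial functions. Hence the configurations converge locally to a limit that satisfies (S). By (3.3), $\Psi$ converges weakly in $H^2_{\rm loc}$ to a potential of the limit. This potential satisfies (3.3), and $\partial^2\Psi=0$ in every limiting particle.

If $d$ stayed bounded, the limit would contain at least two particles. This contradicts Proposition 3.2.

*Step 3. Behavior of $v$ at scale $d$.*

We show that there is $\beta_*\in\mathbb C$ with $|\beta_*|<1$ such that
$$d^{-1}v(d\,z)\to\bar z+\beta_*z\ \ \text{locally uniformly},\qquad |v(z)|\le C|z|^2/d\ \ \text{for }|z|\ge d/2.\tag{4.6}$$

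Set
$$c_0(z):=\frac1\pi\int_{I_0}\frac{dA(\zeta)}{z-\zeta},\qquad r(z):=\frac1\pi\int_{\mathcal I\setminus I_0}\frac{z^2\,dA(\zeta)}{\zeta^2(z-\zeta)}.$$
Then $\bar\partial(c_0+r)=\chi$, and both $v$ and $r$ are $O(|z|\log|z|)$ at infinity. Liouville's theorem gives constants $\beta,\gamma$ such that
$$v=\bar z+\beta z+\gamma-c_0-r.$$
Clearly $|c_0|\le C$. Since $|\zeta|\ge d/2$ in $\mathcal I\setminus I_0$, we also have $|r(z)|\le C|z|^2/d$ everywhere.

For fixed $M\ge1$ and large $N$, there is the better bound
$$|r(z)|\le C_M|z|^2/d^2\qquad\text{for }|z|\le Md.\tag{4.7}$$
To see this, split the integral of $|\zeta|^{-2}|z-\zeta|^{-1}$ according to the position of the centers. There are at most $C_M$ centers in $B_{3Md}$, and each contributes at most $Cd^{-2}$. The remaining centers in $B_L$ contribute at most $Cd^{-3}$ in total, by their separation. The centers outside $B_L$ contribute at most $C/L\le Cd^{-2}$.

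The function $r$ is holomorphic in $B_2$, so (4.7) implies that $r$ and $\partial r$ tend to zero uniformly in $I_0$. Averaging $\partial v$ and $v$ over $I_0$ and using (4.5), we find
$$\beta=(T\mathbf 1_{I_0})_{I_0}+o(1),\qquad\gamma=O(1).$$
The indicator of $I_0$ converges in $L^2$ to that of a set $I_*$ of positive area. Hence $\beta\to\beta_*:=(T\mathbf 1_{I_*})_{I_*}$.

On $L^2(\mathbb C)$, the operator $T$ is unitary. It has no eigenfunction, because the level sets of its symbol have zero area. The Cauchy–Schwarz inequality is therefore strict and gives $|\beta_*|<1$. This proves (4.6).

*Step 4. Conclusion.*

As in (3.5), the function $F:=\Psi-\frac12v^2$ satisfies $\bar\partial F=\chi v$. Let $\varphi$ be smooth, equal to $0$ in $B_{\delta/2}$ and to $1$ outside $B_\delta$. For $j\ge7$, the growth bound (3.3) allows us to test with $\varphi z^{-j}$:
$$\int\chi\,v\,\varphi\,z^{-j}=-\int_{B_\delta}F\,z^{-j}\,\bar\partial\varphi.$$
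By (4.5), the right-hand side and the contribution of $I_0$ to the left-hand side are bounded by $C_j\varepsilon$. We multiply by $d^{\,j-1}$ and use (4.4) to obtain
$$\sum_{n\ne0}\int_{I_n}\frac{v(z)}d\Big(\frac zd\Big)^{-j}dA(z)\ \to\ 0.\tag{4.8}$$

By (4.6), the $n$th term is at most $C_j|x_n/d|^{2-j}$. The centers with $Md\le|x_n|<L$ thus contribute at most $C_jM^{4-j}$. Those with $|x_n|\ge L$ contribute at most $C_jd^2(L/d)^{4-j}$, which tends to zero.

Along a subsequence, the points $x_n/d$ with $n\ne0$ converge locally to a nonempty, $\frac12$-separated set $\{y_n\}$ with $|y_n|\ge1$. The corresponding areas converge to numbers $m_n\in[\pi\delta^2,\pi]$. Passing to the limit in (4.8), we get
$$\sum_nm_n(\bar y_n+\beta_*y_n)\,y_n^{-j}=0\qquad\text{for all }j\ge7.$$
Consequently, all Taylor coefficients at the origin of the meromorphic function
$$z\mapsto\sum_n\frac{m_n(\bar y_n+\beta_*y_n)}{y_n^6\,(y_n-z)}$$
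vanish, and the function is identically zero. But its residue at each $y_n$ is nonzero, because $|\beta_*|<1$. This is a contradiction. ∎

*Proof of Theorem 2.* If the first assertion failed, (4.2) would give $g=0$ in $\mathcal I$. By Lemma 3.3 and Proposition 3.2, the set $\mathcal I$ would then be almost surely bounded. This contradicts $\lambda>0$.

For the second assertion, let $R:=1+\sqrt{2/\lambda}$. The area $|\mathcal I\cap B_{R-1}|$ has expectation $2\pi$ and is at most $2\pi/\lambda$. It therefore exceeds $\pi$ with probability at least $\lambda/2$. On this event $B_R$ contains two centers. Proposition 4.2 and stationarity give
$$\pi N^2R^4\,\mathbb E[\chi|g|^2]\ \ge\ \tfrac\lambda2R^{-N},$$
so that $\mathbb E[\chi|g|^2]\ge\lambda^C/C$. We conclude by Lemma 4.1, noting that $|a|\ge(|\mu'|^{-1}+p)^{-1}$. ∎

## 5. Uniform strain in several particles

*Proof of Theorem 3.* Let $\Phi$ be a potential of $\mathcal I$, and define $f,g$ by (3.4). Let $p,q$ be as in Section 4.1. We compute $\nabla u$ in terms of $f$ and $g$, in the manner of the Kolosov–Muskhelishvili representation [24].

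Since $\partial\chi=\bar\partial f$, equation (2.2) says that
$$\kappa_0\operatorname{Re}\partial u+\mu_0\partial u+t\chi+Ef$$
is entire. It is sublinear, hence constant. Solving for $\partial u$ gives
$$\partial u=-pEf+q\,\overline{Ef}-(p-q)t\chi+\text{const}.\tag{5.1}$$

We apply $\bar\partial$ to (5.1) and use the relations $\bar\partial f=\partial\chi$, $\bar\partial\bar f=\partial\bar g$ and $\bar\partial\chi=\partial\bar f$. A second application of Liouville's theorem gives
$$\bar\partial u=-pE\chi+q\,\overline{Eg}-(p-q)t\bar f+\text{const}.\tag{5.2}$$

A displacement with constant strain in a connected open set is real-affine there. Thus $\partial u$ and $\bar\partial u$ are constant in each particle. Since $E\ne0$ and $p>q$, formula (5.1) shows that $f$ is constant in each particle. Since $q>0$, formula (5.2) then shows the same for $g=-\partial^2\Phi$.

Lemma 3.3 provides the growth condition of Proposition 3.2, and the conclusion follows. ∎
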